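# Finite Unification Is Unique, and It Allows a Lighter Top Quark

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that among finite N=1 theories with a simple gauge group, only the known SU(5) theory can break to the MSSM, embedded as usual in an SU(5) subgroup, and give mass to more than one charged lepton. We then turn its finiteness conditions into a matching problem on a graph and find all top couplings allowed by the simplest class of Yukawa textures. In the next class we find a model with a single $Z_8$ flavour symmetry which is finite to all orders and has $g_t^2=\frac35g^2$ and $g_b^2=g_\tau^2=\frac9{20}g^2$. With a common superpartner threshold at 3–10 TeV we estimate $m_t=172\pm2$ GeV for this model. The same estimate gives 178 GeV or more for the earlier solutions.

---

How much of the top mass prediction of a finite unified theory is forced, and how much is a choice of model? Kubo, Mondragón and Zoupanos $^{1)}$ obtained $m_t\simeq184$ GeV from the finite SU(5) model of ref. 2. Its Gauge-Yukawa Unification (GYU) relation is the case $z=1$ of

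$$g_t^2=\tfrac85\,z\,g^2,\qquad g_b^2=g_\tau^2=\tfrac65\,z\,g^2 . \tag{1}$$

Later work found $z=\frac12$, known as model B $^{3),4)}$, and $z=\frac34$ in an $A_4$ model $^{4)}$. Further flavour structures were studied in ref. 5, and model B remains the standard finite model $^{6)}$. We know of no all-order solution in the literature that predicts $z<\frac12$. Large Higgs mixing can lower $g_t$ continuously $^{7),8)}$, but then nothing is predicted.

The gauge group has also been a choice. The finite matter contents are tabulated $^{9)}$, and SU(5) was singled out early $^{7)}$. Babu, Enkhbat and Gogoladze $^{4)}$ noted that other groups run short of Dynkin index, and left open whether another viable finite model exists.

Part A settles this question for simple groups. Its list of candidates can also be extracted from ref. 9, but we have not seen the SU(6) candidate excluded before. Part B determines the possible $z$ for the simplest textures, and part C constructs an all-order finite model with $z=\frac38$. Part D estimates the top mass. It is an approximate calculation, whereas parts A–C are proofs.

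We first set out the tools. Take an anomaly-free N=1 theory with simple gauge group $G$, cubic couplings $Y_{ijk}$, and $n_r$ chiral fields in the irreducible representation $r$, of index $T(r)$. It is one-loop finite if

$$\sum_r n_rT(r)=3C_2(G),\qquad Y^{ikl}Y_{jkl}=4g^2C_2(r_i)\,\delta^i_j . \tag{2}$$

Gauge singlets then have no cubic couplings, and we ignore them.

Sort the cubic couplings into types $t$ according to their three representations, and let $\nu_{tr}$ count the factors of $r$ in type $t$. Trace (2) over all fields in $r$ and use $\dim r\;C_2(r)=\dim G\;T(r)$. This gives the sum rule

$$\sum_t \nu_{tr}\,w_t=n_rT(r),\qquad w_t=\frac{\sum_{\text{type }t}|Y_{ijk}|^2}{12g^2\dim G}\ge0 . \tag{3}$$

If the cubic couplings conserve a charge $q_r$, it follows that

$$\sum_r q_r\,n_rT(r)=0 . \tag{4}$$

We also use the theorem of Lucchesi, Piguet and Sibold $^{10)}$. Suppose a solution $Y=\rho g$ of (2) is isolated and non-degenerate as a zero of the one-loop Yukawa $\beta$-functions. Then it extends uniquely to a power series in $g$ on which all gauge and Yukawa $\beta$-functions vanish to all orders.

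## A. The gauge group and the matter content

**Theorem 1.** *Let a one-loop finite theory with simple gauge group $G$ have a supersymmetric vacuum in which*

1. *the unbroken gauge algebra is that of the standard model (SM), embedded in the Georgi-Glashow way in some $SU(5)\subset G$;*
2. *the massless chiral fields with SM charges are those of the MSSM;*
3. *at least two independent fields $e^c$ have tree-level Yukawa couplings to the light doublets.*

*Then $G=SU(5)$, and up to conjugation the matter content is*

$$3\times\mathbf{10}+7\times\bar{\mathbf 5}+4\times\mathbf 5+\mathbf{24}. \tag{5}$$

*Proof.* Let $R$ be the matter representation. Massive and eaten fields form a self-conjugate representation of the SM. Hence the character $\chi=\mathrm{ch}\,R-\mathrm{ch}\,\bar R$, restricted to the maximal torus of SU(5), is that of three families. Its weights have coefficients $0$ or $\pm3$, and $G$ must be $E_6$, $SO(2n)$ with $n$ odd, or $SU(N)$. Since SU(5) is broken, $R$ also contains an SM singlet which is not an SU(5) singlet. We take the lists of representations with $T\le3C_2(G)$ from refs. 9 and 11.

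*$E_6$.* Only $\mathbf{27}$, $\overline{\mathbf{27}}$ (with $T=3$) and $\mathbf{78}$ (with $T=12$) fit into the total index 36. So $n_{27}+n_{\overline{27}}$ is even, and all coefficients of $\chi$ are even. This is impossible.

*$SO(2n)$ with $n\ge7$.* For $n\ge11$, every complex representation has $T\ge2^{n-4}>6(n-1)$ and does not fit. For $n=7,9$, the subgroup SU(5) fixes a vector, because its smallest non-trivial real representations have dimensions 10 and 20. The reflection in this vector commutes with SU(5) and maps $R$ to $\bar R$. So $\chi=0$.

*$SO(10)$.* The total index is 24, and $\mathbf{10},\mathbf{16},\mathbf{45},\mathbf{54}$ have $T=1,2,8,12$. Breaking SU(5) needs a $\mathbf{45}$ or a $\mathbf{54}$. Breaking the extra U(1) with vanishing D-term needs a $\overline{\mathbf{16}}$. Together with $n_{16}=n_{\overline{16}}+3$ this leaves two cases.

- There is one $\mathbf{45}$, and $(n_{\overline{16}},n_{10})=(1,6)$ or $(2,2)$. The $\mathbf{45}$ couples only to $\mathbf{16}\,\overline{\mathbf{16}}$ and $\mathbf{10}\,\mathbf{10}$. Then (3) requires $8\le2n_{\overline{16}}+n_{10}/2=5$.
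- There is one $\mathbf{54}$, and $(n_{\overline{16}},n_{10})=(1,2)$. The four $\mathbf{16}$'s couple only through $\mathbf{16}\,\mathbf{16}\,\mathbf{10}$. Then (3) requires $8\le2n_{10}=4$.

Both are false.

*$SU(N)$ with $N\ge10$.* Let $V$ be the fundamental representation. For $N\ge7$ the representations that fit are the adjoint, with $T=N$, and the following ones with their conjugates:

| | $V$ | $\Lambda^2V$ | $S^2V$ | $\Lambda^3V$ | $\Lambda^4V$ for $N=8,9,10$ |
|---|---|---|---|---|---|
| $T$ | $\frac12$ | $\frac{N-2}2$ | $\frac{N+2}2$ | $\frac{(N-2)(N-3)}4$ | $10,\ \frac{35}2,\ 28$ |
| anomaly | $1$ | $N-4$ | $N+4$ | $\frac{(N-3)(N-6)}2$ | $0,\ 5,\ 14$ |

Call the net multiplicities of the first four $a_1,a_2,a_S,a_3$. For $N=10$, a $\Lambda^4V$ leaves too little index to cancel its anomaly.

A cubic term then has at most nine indices and cannot use the $\epsilon$ tensor. So the number of upper minus lower indices is a conserved charge. Subtracting the anomaly condition from twice (4) gives

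$$a_2+a_S+(N-3)\,a_3=0 . \tag{6}$$

A non-zero $a_3$ would need a total index of at least $\frac34(N-2)(N-3)>3N$. Thus $a_3=0$, $a_S=-a_2$ and $a_1=8a_2$. With $P=\mathrm{ch}\,V-\mathrm{ch}\,\bar V$ we obtain

$$\chi(\theta)=a_2\,[\,8P(\theta)-P(2\theta)\,].$$

Either $\chi=0$, or a shortest weight of $P$ has in $\chi$ a coefficient which is a non-zero multiple of 8. Both are impossible.

*$SU(N)$ with $5\le N\le9$.* Here we may take $V=\mathbf 5+(N-5)\mathbf 1$. Apart from the adjoint and the $\mathbf{45}$ of SU(5), every representation that fits is a tensor with at most four indices, all of one kind. The non-trivial SU(5) components of these tensors, like the $\mathbf{45}$, are charged under the centre of SU(5). They therefore contain no SM singlet.

So $R$ contains an adjoint, and an index $2N$ remains. This leaves only the representations tabulated above. Among them $\Lambda^4V$ is again excluded by its anomaly for $N=9$. The absence of net $\mathbf{15}$'s of SU(5) gives $a_S=0$.

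For $N=7,8,9$, counting $\mathbf{10}$'s gives $a_2+(N-6)a_3=3$, and the anomaly condition fixes $a_1$. Only two values of $a_3$ fit:

- $a_3=0$, which uses index $12,15,18$ for $N=7,8,9$;
- $a_3=1$, which uses index $14,15,15$.

The remainder can hold only pairs $V+\bar V$. For $a_3=0$ there is no $\epsilon$ coupling, so (6) holds and contradicts $a_2=3$.

For $a_3=1$ and $N=8,9$, the only possible couplings of $\Lambda^3V$ are $\Lambda^3\Lambda^3\Lambda^2$ and $\Lambda^3\Lambda^3\Lambda^3$. They vanish by antisymmetry for a single $\Lambda^3V$, which contradicts (3). For $N=7$ the only coupling is $\Lambda^3\Lambda^2\Lambda^2$, so it has $w=5$. The two $\Lambda^2V$'s then require $2w\le5$, which is false.

For $N=5$, the three families leave index 4. This gives either (5) or $4\times\mathbf{10}+\overline{\mathbf{10}}+4\times\bar{\mathbf 5}+\mathbf 5+\mathbf{24}$. In the second case (3) for the $\mathbf{10}$ has right side 6. The couplings $\mathbf{10}\,\mathbf{10}\,\mathbf 5$, $\mathbf{10}\,\bar{\mathbf 5}\,\bar{\mathbf 5}$ and $\mathbf{10}\,\overline{\mathbf{10}}\,\mathbf{24}$ contribute at most $1$, $1$ and $\frac32$, which is not enough.

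For $N=6$, the fields $3\times\mathbf{15}+6\times\bar{\mathbf 6}+\mathbf{35}$ leave index 3. We must add either a $\mathbf{20}$ or three pairs $\mathbf 6+\bar{\mathbf 6}$. With the $\mathbf{20}$, all SM singlets charged under the extra U(1) have the same charge. The D-term then keeps this U(1) unbroken.

*The SU(6) candidate.* It remains to exclude

$$3\times\mathbf{15}+9\times\bar{\mathbf 6}+3\times\mathbf 6+\mathbf{35},$$

which does satisfy the sum rule. The $\mathbf 6$'s occur only in $\bar{\mathbf 6}\,\mathbf{35}\,\mathbf 6$. By (2), the $9\times3$ matrix of this coupling is proportional to an isometry. It then saturates (2) for three of the $\bar{\mathbf 6}$'s, which can have no other coupling. So the couplings $\mathbf{15}_i\,\bar{\mathbf 6}\,\bar{\mathbf 6}$ are three antisymmetric forms $d_i$ on the space $\mathbb C^6$ of the remaining $\bar{\mathbf 6}$'s. Let $v\in\mathbb C^6$ be their vacuum values.

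Each $\mathbf{15}_i$ contains a $\mathbf 5$ of SU(5) and no SM singlet. This $\mathbf 5$ is not eaten, and its only mass term is $d_i(v,\cdot)$. Its colour triplets must all be heavy, so the three linear forms $d_i(v,\cdot)$ are independent. Their common kernel $K$ is therefore three-dimensional, and it contains $v\neq0$.

A massless doublet of hypercharge $-\frac12$ has its $\mathbb C^6$ component in $K$. On $K$ each $d_i$ descends to the two-dimensional space $K/v$. Thus $d_i|_K=c_i\,\omega$ for a single form $\omega$. The fields $e^c_i$ lie in the $\mathbf{15}_i$, so only the combination $\sum_ic_ie^c_i$ couples to the light doublets. This contradicts hypothesis 3. ∎

## B. The GYU relations of finite SU(5)

We impose matter parity and write the fields (5) as $\mathbf{10}_i,\bar{\mathbf 5}_i$ ($i=1,2,3$), $H_a,\bar H_a$ ($a=1,\dots,4$) and $\Sigma$. In the normalization of refs. 3 and 4,

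$$W=\tfrac12u^a_{ij}\mathbf{10}_i\mathbf{10}_jH_a+d^a_{ij}\mathbf{10}_i\bar{\mathbf 5}_j\bar H_a+f_{ab}\bar H_a\Sigma H_b+\tfrac\lambda3\Sigma^3 ,$$

and the second condition in (2) becomes

$$\begin{aligned}
&3u^au^{a\dagger}+2d^ad^{a\dagger}=\tfrac{36}5g^2, && 4d^{a\dagger}d^a=\tfrac{24}5g^2,\\
&3\,\mathrm{tr}\,u^{a\dagger}u^b+\tfrac{24}5(f^\dagger f)_{ab}=\tfrac{24}5g^2\delta_{ab},\quad && 4\,\mathrm{tr}\,d^ad^{b\dagger}+\tfrac{24}5(ff^\dagger)_{ab}=\tfrac{24}5g^2\delta_{ab},\\
&\mathrm{tr}\,f^\dagger f+\tfrac{21}5|\lambda|^2=10g^2 .
\end{aligned}\tag{7}$$

We write $[ij]_a$ for the up-type monomial $\mathbf{10}_i\mathbf{10}_jH_a$, and $(ij)_a$ for the down-type monomial $\mathbf{10}_i\bar{\mathbf 5}_j\bar H_a$. A *texture* is the set of monomials with non-zero coupling. We call it *admissible* if:

- **(a)** no two monomials differ in exactly one factor;
- **(b)** $H_4$ and $\bar H_4$ occur in $[33]_4$, $(33)_4$ and $\bar H_4\Sigma H_4$, and nowhere else;
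- **(c)** each $\mathbf{10}_i$ occurs in a down-type monomial.

Condition (a) makes (7) diagonal, as in refs. 3 and 4. Condition (b) makes $H_4,\bar H_4$ third-family Higgs fields whose doublets and triplets can be split without mixing. Without (c) a charged lepton would be massless.

Give each monomial a weight $p>0$ by

$$|u_{ii}|^2=\tfrac85\,p\,g^2,\qquad |u_{ij}|^2=\tfrac45\,p\,g^2\ \ (i\ne j),\qquad |d|^2=\tfrac65\,p\,g^2,\qquad |f|^2=p\,g^2 . \tag{8}$$

The first four equations of (7) then say:

- **(I)** the weights at each of the eleven fields $\bar{\mathbf 5}_j,\bar H_a,H_a$ add up to 1;
- **(II)** the weights at each $\mathbf{10}_i$ add up to 3, with $[ii]_a$ counted twice.

By (I), the down-type weights add up to 3, the $f$ weights to 1 and the up-type weights to 3. So $|\lambda|^2=\frac{15}7g^2$, and the sum of the three equations (II) holds automatically.

If $[33]_4$ has weight $z$, then $\bar H_4\Sigma H_4$ has weight $1-z$ and $(33)_4$ has weight $z$. Every admissible texture therefore obeys (1), with $0<z<1$. We call the texture *isolated* if (I) and (II) have exactly one solution.

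**Theorem 2.** *For an isolated admissible texture, $z$ is rational and the equations* (I) *leave one or two free parameters. If they leave one, then*

$$z\in\{\tfrac13,\ \tfrac12,\ \tfrac23,\ \tfrac34\},$$

*and all four values occur.*

*Proof.* The unique solution of an integer linear system is rational. Since (II) adds at most two conditions, (I) leaves at most two parameters.

Take the eleven fields in (I) as the vertices of a graph. Down-type and $f$ monomials are edges, and up-type monomials are loose ends. The graph is bipartite, with the $\bar H_a$ on one side, so the matrix of (I) is totally unimodular. The non-negative solutions of (I) therefore form a polytope whose vertices have all weights 0 or 1 $^{12)}$. As $0<z<1$, the polytope is not a point.

Suppose it is a segment. The monomials that belong to exactly one of its two endpoints form disjoint alternating paths and cycles. Each of these can be flipped separately, so there is only one. It contains $[33]_4$, and so it is a path between two loose ends. By (a), each $H_a$ has at most one $f$ coupling. The path is therefore

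$$[33]_4,\quad \bar H_4\Sigma H_4,\quad (33)_4,\quad 2L-1\text{ further down-type monomials},\quad \bar H\Sigma H,\quad [kk']_a .$$

Here $L\le3$ is the number of $\bar{\mathbf 5}_j$ on the path, and the weights alternate between $z$ and $1-z$. Off the path there are two up-type and $3-L$ down-type monomials, each of weight 1.

Let $\alpha,\beta,\kappa\in\mathbb Z^3$ count the factors $\mathbf{10}_i$ in the monomials of weight $z$, $1-z$ and $1$. Then (II) reads

$$z\alpha+(1-z)\beta+\kappa=(3,3,3),\qquad \textstyle\sum_i\alpha_i=\sum_i\beta_i=L+2\le5,\qquad\alpha_3\ge3 .$$

The texture is isolated, so $\alpha\ne\beta$. The denominator $n$ of $z$ divides $\alpha-\beta$, and hence $n\le5$. If $n\ge4$, then $\alpha-\beta=n(e_3-e_j)$ with $j\in\{1,2\}$. Call the third family $l$.

If $n=5$, then $L=3$, $\alpha=5e_3$ and $\beta=5e_j$. No down-type monomial contains $\mathbf{10}_l$, against (c).

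If $n=4$, then $\alpha=4e_3+\gamma$ and $\beta=4e_j+\gamma$, where $\gamma$ counts $L-2$ factors. For $L=2$, condition (c) puts $\mathbf{10}_l$ in the down-type monomial off the path. For $L=3$ it gives $\gamma=e_l$. In both cases, if $z=\frac14$, the two up-type monomials off the path must contain $\mathbf{10}_3$ twice and $\mathbf{10}_l$ twice. Then both are of the form $[l3]$, or one is of the form $[33]$. Either violates (a), so $z=\frac34$.

The cases $n=2,3$ give $z=\frac12,\frac13,\frac23$. Table 1 realizes all four values, as one checks directly in (I) and (II). ∎

| $z$ | weight $z$ | weight $1-z$ | weight 1 |
|---|---|---|---|
| $1/3$ | $(12)_2$ | $(23)_2,\ (22)_3,\ [12]_3$ | $[11]_1,\ [23]_2,\ (31)_1$ |
| $1/2$ | $(32)_2$ | $(23)_2,\ (22)_3,\ [22]_3$ | $[11]_1,\ [23]_2,\ (11)_1$ |
| $2/3$ | none | $(23)_3,\ [22]_3$ | $[12]_1,\ [13]_2,\ (11)_1,\ (22)_2$ |
| $3/4$ | $(32)_2,\ (11)_1$ | $(23)_2,\ (22)_1,\ (21)_3,\ [12]_3$ | $[11]_1,\ [22]_2$ |

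**Table 1.** One-parameter textures. Each also contains the monomials in (b) and $\bar H_3\Sigma H_3$ with weight $z$. The second row is model B.

Part D shows that, without threshold corrections, the measured top mass corresponds to a value of $z$ between $\frac13$ and $\frac12$. By Theorem 2, such a value needs a two-parameter texture.

## C. An all-order finite model with $g_t^2=\frac35g^2$

We impose matter parity and the $Z_8$ symmetry of table 2.

| $\mathbf{10}_{1,2,3}$ | $\bar{\mathbf 5}_{1,2,3}$ | $H_{1,2,3,4}$ | $\bar H_{1,2,3,4}$ | $\Sigma$ |
|---|---|---|---|---|
| $6,\ 1,\ 0$ | $6,\ 3,\ 0$ | $4,\ 7,\ 2,\ 0$ | $4,\ 1,\ 7,\ 0$ | $0$ |

**Table 2.** The $Z_8$ charges.

**Theorem 3.** *The theory with this symmetry has a unique solution of* (7)*, up to field phases. This solution extends to a theory that is finite to all orders, with leading-order relations*

$$g_t^2=\tfrac35g^2,\qquad g_b^2=g_\tau^2=\tfrac9{20}g^2 . \tag{9}$$

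*For suitable mass terms it has a supersymmetric vacuum with the MSSM spectrum, exact matter parity and non-singular Yukawa matrices. Small Higgs mixing changes* (9) *only at second order.*

*Proof.* Adding charges modulo 8 shows that the invariant cubic monomials are $\Sigma^3$ and the thirteen listed in table 3. They form an admissible texture. The general solution of (I) has two parameters $z$ and $\phi$, and is given in the second column.

| monomial | weight from (I) | weight | coupling squared in units of $g^2$ |
|---|---|---|---|
| $[33]_4$ | $z$ | $3/8$ | $3/5$ |
| $[11]_1$ | $1-\phi$ | $3/4$ | $6/5$ |
| $[23]_2$ | $1-z+\phi$ | $7/8$ | $7/10$ |
| $[13]_3$ | $1$ | $1$ | $4/5$ |
| $(33)_4,\ (12)_3$ | $z$ | $3/8$ | $9/20$ |
| $(23)_3,\ (22)_1$ | $1-z$ | $5/8$ | $3/4$ |
| $(11)_1$ | $z-\phi$ | $1/8$ | $3/20$ |
| $(21)_2$ | $1-z+\phi$ | $7/8$ | $21/20$ |
| $\bar H_4\Sigma H_4$ | $1-z$ | $5/8$ | $5/8$ |
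| $\bar H_1\Sigma H_1$ | $\phi$ | $1/4$ | $1/4$ |
| $\bar H_2\Sigma H_2$ | $z-\phi$ | $1/8$ | $1/8$ |

**Table 3.** The couplings of the $Z_8$ model. In addition $|\lambda|^2=\frac{15}7g^2$.

The equations (II) for $\mathbf{10}_3$ and $\mathbf{10}_2$ are

$$2z+\phi=1,\qquad 4z-2\phi=1 .$$

Hence $z=\frac38$ and $\phi=\frac14$, and all weights are positive.

Next we check the hypothesis of ref. 10. Fields in the same representation differ in $Z_8$ charge or in parity, so the anomalous dimensions are diagonal to all orders. Let $y_m$ be the coupling of the monomial $m$, and let $\nu_{m\Phi}$ count its factors of the field $\Phi$. The counting that gave (3) also gives

$$16\pi^2\gamma^{(1)}_\Phi=\frac1{\dim\Phi}\sum_m\nu_{m\Phi}\,c_m|y_m|^2-2C_2(\Phi)g^2,\qquad \beta^{(1)}_m=y_m\sum_\Phi\nu_{m\Phi}\,\gamma^{(1)}_\Phi ,$$

with constants $c_m>0$.

We have just shown that the linear equations $\gamma^{(1)}=0$ have a unique solution for the $|y_m|^2$. So the fourteen rows of $\nu$ are linearly independent, and all phases of the $y_m$ can be absorbed in the fields. The Jacobian of $16\pi^2\beta^{(1)}_m/y_m$ with respect to $c_m|y_m|^2$ is $\nu D\nu^T$, with $D=\mathrm{diag}(1/\dim\Phi)$. It is positive definite. The solution is thus isolated and non-degenerate, and the theory is finite to all orders.

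Finally add $\frac12M\,\mathrm{tr}\,\Sigma^2+m_{ab}\bar H_aH_b$. These terms preserve matter parity, break $Z_8$ only softly, and do not enter the $\beta$-functions above. There is a vacuum

$$\Sigma=\sigma\,\mathrm{diag}(2,2,2,-3,-3),\qquad\sigma=M/\lambda ,$$

in which every component of $\Sigma$ is massive or eaten.

We use the Higgs mixing of refs. 7 and 8, but only with small angles. Choose unit vectors $x,\bar x$ near $(0,0,0,1)$, and a rank-three matrix $N$ with $Nx=0$ and $\bar x^TN=0$. Set $m=3\sigma f+\Lambda N$. The doublet mass matrix is then $\Lambda N$, so exactly one pair of doublets is light.

The triplet mass matrix is $\Lambda N+5\sigma f$. In its determinant, the coefficient of $\Lambda^3$ is a non-zero multiple of $\bar x^Tfx\simeq f_{44}\ne0$. So all triplets are heavy for generic $\Lambda$. This includes the case of no mixing at all.

The MSSM Yukawa matrices are

$$Y_u=\begin{pmatrix}u_{11}x_1&0&u_{13}x_3\\0&0&u_{23}x_2\\u_{13}x_3&u_{23}x_2&u_{33}x_4\end{pmatrix},\qquad
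Y_d=Y_e^T=\begin{pmatrix}d_{11}\bar x_1&d_{12}\bar x_3&0\\d_{21}\bar x_2&d_{22}\bar x_1&d_{23}\bar x_3\\0&0&d_{33}\bar x_4\end{pmatrix}.$$

For generic small $x_{1,2,3}$ and $\bar x_{1,2,3}$, both are non-singular and all three families mix. Their largest singular values equal $|u_{33}|$ and $|d_{33}|$ up to terms of second order in the mixing. ∎

## D. The top quark mass

As in ref. 1, we impose (1) at $M_{\rm GUT}$, run with the MSSM, and use one threshold $m_{\rm SUSY}$ for all superpartners. Put $s=\ln(M_{\rm GUT}/\mu)$ and $r=g_b^2/g_t^2$. The one-loop equation for $1/g_t^2$ is linear, and its familiar solution $^{13)}$ is

$$g_t^2(\mu)=\frac{\frac85zg^2\,E(s)}{1+\frac85zg^2\,K(s)},\qquad K(s)=\frac1{8\pi^2}\int_0^s(6+r)\,E\,ds', \tag{10}$$

$$E=\left[\frac{g_3^2(\mu)}{g_3^2(M_{\rm GUT})}\right]^{16/9}\left[\frac{g^2}{g_2^2(\mu)}\right]^{3}\left[\frac{g^2}{g_1^2(\mu)}\right]^{13/99}.$$

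We define $M_{\rm GUT}$ and $g$ by $g_1=g_2$. The ratio $r$ varies slowly, and we hold it at its boundary value $\frac34$. A change of 0.1 in its mean moves $m_t$ by about 1 GeV or less. Since $\tan\beta$ is large, we set $\sin\beta=1$.

The inputs at $M_Z$ are $^{14)}$

$$g_1=0.4612,\qquad g_2=0.6510,\qquad g_3=1.2123,\qquad g_t=0.967,$$

for a measured pole mass of $172.4\pm0.7$ GeV. We carry them to $m_{\rm SUSY}$ with the two-loop SM equations $^{15)}$ and convert them to the $\overline{\rm DR}$ scheme $^{16)}$. Call the resulting top coupling $\hat g_t$.

The pole-mass relation of ref. 15 and the same running give the sensitivity $\eta=\partial\ln\hat g_t/\partial\ln m_t$. The predicted mass is then

$$m_t\simeq172.4\ {\rm GeV}\times\left[g_t(m_{\rm SUSY})/\hat g_t\right]^{1/\eta}. \tag{11}$$

The integrals were evaluated by hand with Simpson's rule. Table 4 gives the intermediate values and table 5 the results.

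| $m_{\rm SUSY}$ [TeV] | $g_1^{-2}$ | $g_2^{-2}$ | $g_3^{-2}$ | $\hat g_t$ | $\eta$ | $s$ | $g^2$ | $E$ | $K$ |
|---|---|---|---|---|---|---|---|---|---|
| 0.5 | 4.611 | 2.422 | 0.830 | 0.871 | 1.14 | 30.9 | 0.492 | 9.05 | 8.77 |
| 3 | 4.516 | 2.491 | 0.993 | 0.803 | 1.23 | 28.6 | 0.470 | 6.57 | 6.76 |
| 10 | 4.453 | 2.538 | 1.102 | 0.766 | 1.29 | 27.0 | 0.455 | 5.46 | 5.75 |

**Table 4.** The quantities entering (10) and (11) at $\mu=m_{\rm SUSY}$.

| $m_{\rm SUSY}$ [TeV] | $z=1$ (ref. 1) | $z=\frac34$ (ref. 4) | $z=\frac12$ (model B) | $z=\frac38$ (part C) | $z=\frac13$ (part B) |
|---|---|---|---|---|---|
| 0.5 | 185.9 | 182.6 | 176.5 | **171.0** | 168.4 |
| 3 | 189.4 | 185.3 | 178.0 | **171.6** | 168.7 |
| 10 | 191.2 | 186.6 | 178.6 | **171.6** | 168.5 |

**Table 5.** Estimates of the top pole mass in GeV.

The first entry can be compared with the two-loop value 184.4 GeV of ref. 1, obtained for the same threshold. We therefore assign the method an error of about 2 GeV. For multi-TeV superpartners, the relation of ref. 1 exceeds the measured mass by 17–19 GeV and model B exceeds it by about 6 GeV. The relation (9) is within 1 GeV of it.

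Table 5 omits threshold corrections from a split superpartner spectrum and from the heavy fields. Analyses of model B with a full soft spectrum quote about 172 GeV $^{6)}$, so we do not claim that model B is excluded. The $Z_8$ model reaches the measured mass without such corrections. Its texture was chosen with that mass in view, and we have not listed all two-parameter textures.

As in the earlier finite SU(5) models, the relation $Y_d=Y_e^T$ must be corrected by thresholds to give the bottom mass and the lighter masses. We have not fitted the light families or studied proton decay. None of these matters affects Theorems 1–3.
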